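\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Bn}{\overline B}
\newcommand{\rstabn}{\overline{\operatorname{rstab}}}

\begin{document}

\title[Regularity of integral closures of powers]{A short proof of the regularity and stabilization bounds for integral closures of powers}
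\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Trung and Zhu that bounds the regularity defect and the stabilization index of the integral closures of the powers of a homogeneous ideal. For an ideal in $n\ge3$ variables generated in degrees at most $d$, where $d\ge2$, we bound both invariants by $2\bigl(\frac34n(n+1)(d-1)^2d^n\bigr)^{2^{n-2}}$. This holds over every field, and it implies both their general bound and their sharper bound in characteristic zero. The argument does not depend on the characteristic. On the variety defined by a normalized extended Rees algebra, a Jacobian determinant annihilates first cohomology, while normality makes it act injectively in negative degrees. The resulting vanishing starts Mumford's induction on hyperplane sections.
\end{abstract}

\maketitle

\section{Introduction}

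By the work of Cutkosky, Herzog and Trung \cite{CHT} and of Kodiyalam \cite{Kod}, the regularity of the $s$th power of a homogeneous ideal is a linear function of $s$ for large $s$. The same is true after taking integral closures \cite{CHT,TW}. We are concerned with how far the latter function can exceed its linear term, and with the point at which it becomes linear.

Throughout, $K$ is an arbitrary field, $R=K[x_1,\ldots,x_n]$ has the standard grading, and $I$ is a nonzero proper homogeneous ideal of $R$. Write $d(I)$ for the largest degree of a minimal generator of $I$, and $\rho(I)$ for the least value of $d(Q)$ over the homogeneous reductions $Q$ of $I$. The eventual slope of $\reg\overline{I^s}$ is $\rho(I)$ by \cite{TW}. The regularity defect and the stabilization index are
\[
\begin{split}
\Bn(I)&=\sup_{s\ge1}\{\reg\overline{I^s}-\rho(I)s\},\\
\rstabn(I)&=\min\{s_0\ge1:\reg\overline{I^s}-\rho(I)s\text{ is constant for }s\ge s_0\}.
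\end{split}
\]

Hoa \cite{Hoa} bounded $\rstabn(I)$ by a polynomial in $d(I)$ when $I$ is a monomial ideal. Trung and Zhu \cite[Theorem~1.1]{TZ} recently obtained polynomial bounds for both invariants and all homogeneous ideals. They present the normalized Rees algebra by means of Frobenius, estimate the presentation with cone decompositions, and reach characteristic zero by spreading out. Their constants also require semistable reduction of curves and a separate computation for quadrics in four variables. We prove the following stronger bound without these tools.

\begin{theorem}\label{thm:main}
For integers $n,d\ge2$, put
\[
N_n(d)=2\left(\frac34\,n(n+1)(d-1)^2d^n\right)^{2^{n-2}}.
\]
Let $n\ge3$, and let $0\ne I\subsetneq K[x_1,\ldots,x_n]$ be a homogeneous ideal with $d=d(I)\ge2$. Then
\[
\max\{\Bn(I)+1,\rstabn(I)\}\le N_n(d).
\]
\end{theorem}

The number $N_n(d)$ is an integer, and it increases with $n$ and $d$. Its degree in $d$ is $(n+2)2^{n-2}$. For $n\ge4$, the bounds of Trung and Zhu have degree $2n2^{n-2}$ in general and $(2n-1)2^{n-2}$ in characteristic zero. Their theorem is contained in the next corollary, where the second term of the minimum no longer requires characteristic zero.

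\begin{corollary}\label{cor:TZ}
Under the hypotheses of Theorem~\ref{thm:main}, both $\Bn(I)+1$ and $\rstabn(I)$ are at most $d^{16}$ if $n=3$, and at most
\[
\left(\min\left\{\frac{(n-1)^2d^{2n}}8,\ \frac{n(n-1)^2d^{2n-1}}4\right\}\right)^{2^{n-2}}
\]
if $n\ge4$.
\end{corollary}

The main step is a regularity bound for a normal graded domain in terms of equations for its fraction field.

\begin{theorem}\label{thm:normalization}
Let $P=K[z_0,\ldots,z_n]$ be a standard graded polynomial ring with $n\ge2$, and let $C\supseteq P$ be a normal graded domain finite over $P$. Suppose that $\Frac C$ is generated over $\Frac P$ by a tuple $x=(x_1,\ldots,x_m)$ of elements of $C_1$. Suppose also that there are forms $g_1,\ldots,g_m\in P[X_1,\ldots,X_m]$, of total degree $\rho$ in $z$ and $X$, such that
\[
g_1(x)=\cdots=g_m(x)=0,\qquad
J:=\det\left(\frac{\partial g_i}{\partial X_j}(x)\right)\ne0.
\]
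Assume that $\sigma:=m(\rho-1)\ge2$, and put $\gamma=\frac34\sigma(\sigma+1)\rho^m$. If $\fa$ is either $C$ or a homogeneous height-one prime of $C$ with $\fa_1\ne0$, then
\[
\reg\fa\le2\gamma^{2^{n-2}}-1.
\]
\end{theorem}

The idea of the proof is as follows. Let $Z$ be $\Proj C$ or one of its generic linear sections of dimension at least two, and consider
\[
H^1(Z,\cO_Z(t-\sigma))\xrightarrow{\ J\ }H^1(Z,\cO_Z(t)).
\]
This map is zero, because multiplication by $J$ factors through a free $P$-module. It is injective for $t<0$, because $Z$ is normal. Hence its source vanishes for $t<0$. Mumford's argument \cite[Lecture~14]{Mum} then bounds the regularity in terms of a curve section.

Each half of this argument has classical antecedents. The factorization is the trace formula for the Bezoutian; see \cite{SS}. The injectivity is a variant of Ramanujam's lemma on connected divisors \cite{Ram}, which Enokizono \cite{Eno} extended to normal varieties. Vanishing theorems for $H^1$ of negative twists on normal varieties are due to Mumford \cite{MumP} in characteristic zero and to Albertini and Brodmann \cite{AB} in positive characteristic. Chardin \cite{Cha} used annihilators of cohomology of controlled degree to bound regularity.

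Three ideas come from \cite{TZ}. The first is the reduction to equigenerated ideals. The second is the use of a Bezoutian to bound degrees over a Noether normalization of a Rees algebra, including the permutation argument in \eqref{eq:splitting} below \cite[Lemma~3.10]{TZ}. The third is to read stabilization from the cokernel of restriction to a generic hyperplane \cite[Lemma~3.19 and Proposition~3.22]{TZ}. We prove the forms of these statements that we need, and no result of \cite{TZ} is assumed.

Section~\ref{sec:reduction} contains the equigenerated reduction and a lemma on generic hyperplanes. In Section~\ref{sec:normalization}, we prove Theorem~\ref{thm:normalization}, apply it to an extended Rees algebra, and deduce Theorem~\ref{thm:main} by induction on $n$.

\section{Equigenerated reduction and generic sections}\label{sec:reduction}

In this section, we pass to ideals generated in one degree, settle the initial cases, and show that generic hyperplane sections preserve normality.

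Put $\m=(x_1,\ldots,x_n)\subseteq R$. We use the basic properties of regularity and integral closure found in \cite{Eis,HS,Mum}. A variety is an integral scheme of finite type over a field; it need not be geometrically integral. A purely transcendental extension of $K$ replaces a $K$-algebra by a localization of a polynomial ring over it. Such an extension therefore commutes with normalization and with integral closure of ideals, and it does not change regularity.

\begin{proposition}[{cf.\ \cite[Proposition~2.3]{TZ}}]\label{prop:reduction}
Let $\rho=\rho(I)$. There is a nonzero ideal $L$ generated by forms of degree $\rho$ such that $\reg\overline{L^s}=\reg\overline{I^s}$ for all $s\ge1$.
\end{proposition}

\begin{proof}
Choose a homogeneous reduction $Q$ of $I$ with $d(Q)=\rho$, and let $L=(Q_\rho)$. Then $\overline{Q^s}=\overline{I^s}$ and $L^s=(Q^s)_{\ge\rho s}$ for all $s\ge1$. A form of degree $b\ge\rho s$ in $\overline{Q^s}$ satisfies an integral equation whose $i$th coefficient lies in $(Q^{si})_{bi}\subseteq L^{si}$. Since also $\overline{L^s}\subseteq\overline{Q^s}\cap\m^{\rho s}$, we have $\overline{L^s}=(\overline{Q^s})_{\ge\rho s}$. Consequently,
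\[
\reg\overline{L^s}=\max\{\reg\overline{Q^s},\rho s\}.
\]

It remains to exclude $\reg\overline{Q^s}<\rho s$. In that case $\overline{Q^s}$ is generated in degrees less than $\rho s$, so $L^s\subseteq\m\overline{Q^s}$. Let $Q'$ be generated by the forms of $Q$ of degree less than $\rho$. From $Q=Q'+L$ we get
\[
Q^s\subseteq Q'Q^{s-1}+\m\overline{Q^s}.
\]
Multiply by a power $\mathfrak b$ of $\overline{Q^s}$ satisfying $\overline{Q^s}\mathfrak b=Q^s\mathfrak b$. Nakayama's lemma gives $Q\mathfrak c=Q'\mathfrak c$, where $\mathfrak c=Q^{s-1}\mathfrak b\ne0$. By the determinant trick, $Q$ is integral over $Q'$. Thus $Q'$ is a reduction of $I$ generated in degrees less than $\rho(I)$, which is impossible.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition~2.5]{TZ}}]\label{lem:initial}
Let $L\ne0$ be generated by forms of degree $\rho\ge1$. If $\rho=1$ or $n=2$, then $\reg\overline{L^s}=\rho s$ for all $s\ge1$.
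\end{lemma}

\begin{proof}
If $\rho=1$, we may assume that $L$ is generated by variables, and then $\overline{L^s}=L^s$ has regularity $s$. If $n=2$, write $L=fL'$, where $f$ is a greatest common divisor of the generators. The ideal $L'$ is generated in degree $c=\rho-\deg f$ and contains a power of $\m$, so it is a reduction of $\m^c$. Hence $\overline{L^s}=f^s\m^{cs}$, which has regularity $\rho s$.
\end{proof}

\begin{lemma}[Generic hyperplanes]\label{lem:generic}
Let $B$ be a $K$-algebra, and let $b_1,\ldots,b_k\in B$, where some $b_i$ is a unit. For indeterminates $\alpha_1,\ldots,\alpha_k$, put
\[
B'=\bigl(B\otimes_KK(\alpha_1,\ldots,\alpha_k)\bigr)/(\alpha_1b_1+\cdots+\alpha_kb_k).
\]
Then $B'$ is flat over $B$. If $B$ is a domain or a normal domain, then $B'$ is zero or has the same property.
\end{lemma}

\begin{proof}
The ring $B'$ is a localization of $B[\alpha_1,\ldots,\alpha_k]/(\sum_j\alpha_jb_j)$. Solving for $\alpha_i$ identifies this quotient with the polynomial ring $B[\alpha_j:j\ne i]$.
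\end{proof}

\section{Jacobians and normalization}\label{sec:normalization}

In this section, we first prove Theorem~\ref{thm:normalization}. We then use it to control the kernel and cokernel that arise when the ideals $\overline{I^s}$ are restricted to a generic hyperplane.

\subsection{A general normalization bound}

We need three lemmas. The first gives the injectivity described in the introduction, the second gives the factorization, and the third is Mumford's induction step. Recall that a negative power of an ample line bundle has no nonzero section on a projective variety of positive dimension.

\begin{lemma}[Negative twists on a divisor]\label{lem:divisor}
Let $Z$ be a normal projective variety of dimension at least two, with an ample line bundle $\cO_Z(1)$. Let $D$ be the zero scheme of a nonzero section $b$ of $\cO_Z(\sigma)$, where $\sigma\ge1$. Then $H^0(D,\cO_D(t))=0$ for $t<0$. Consequently, multiplication by $b$ is an injection
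\[
H^1(Z,\cO_Z(t-\sigma))\longrightarrow H^1(Z,\cO_Z(t))\qquad(t<0).
\]
\end{lemma}

\begin{proof}
Suppose that $t<0$ and $0\ne\xi\in H^0(D,\cO_D(t))$. On each member $U$ of an affine open cover of $Z$, lift $\xi$ to a section $f_U$ of $\cO_Z(t)$. On overlaps, these lifts differ by multiples of $b$. Let $D_1,\ldots,D_k$ be the prime divisors in the support of $D$, with valuations $v_1,\ldots,v_k$. The rational number
\[
\theta_i=\min\{1,\,v_i(f_U)/v_i(b)\}
\]
is the same for all $U$ meeting $D_i$. If every $\theta_i$ were $1$, then each $f_U/b$ would be regular by normality, and $\xi$ would be zero. We may therefore assume that the smallest of these numbers is $\theta_1=p/q$, with integers $0\le p<q$.

By this choice, $f_U^q/b^p$ has no pole along any prime divisor of $U$. By normality, it is a regular section of $\cO_Z(qt-p\sigma)$ on $U$. If $U$ and $U'$ meet $D_1$, then
\[
v_1(f_U^q/b^p)=0,\qquad v_1(f_U-f_{U'})\ge v_1(b)>v_1(f_U).
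\]
In particular, $f_{U'}/f_U$ has value $1$ at the generic point of $D_1$. The restrictions of the $f_U^q/b^p$ to the variety $D_1$ thus glue to a nonzero section of $\cO_{D_1}(qt-p\sigma)$. This is impossible, since $qt-p\sigma<0$ and $\dim D_1\ge1$.

The last assertion follows from the cohomology sequence of
\[
0\longrightarrow\cO_Z(t-\sigma)\longrightarrow\cO_Z(t)\longrightarrow\cO_D(t)\longrightarrow0.\qedhere
\]
\end{proof}

In the setting of Theorem~\ref{thm:normalization}, the ring $P$ is normal. Hence the field trace restricts to a $P$-linear map $\Tr:C\to P$, which preserves degrees.

\begin{lemma}[The trace formula]\label{lem:trace}
In the setting of Theorem~\ref{thm:normalization}, the rank $e$ of $C$ over $P$ is at most $\rho^m$. Moreover, there are finitely many pairs of homogeneous elements $u_\nu,v_\nu\in C$, with $\deg u_\nu+\deg v_\nu=\sigma$, such that
\begin{equation}\label{eq:trace}
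Jh=\sum_\nu\Tr(hu_\nu)\,v_\nu\qquad\text{for all }h\in C.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\Frac P$, and regard $E=\Frac C=F(x)$ as a subfield of an algebraic closure $\overline F$. Since $J\ne0$, we have $\Omega_{E/F}=0$, so $E/F$ is separable. As $\iota$ runs over the $F$-embeddings $E\to\overline F$, the points $\iota(x)$ are $e$ distinct common zeros of $g_1,\ldots,g_m$ in $\overline F^{\,m}$. They are isolated because $\iota(J)\ne0$. B\'ezout's theorem gives $e\le\rho^m$.

Choose forms $g_{ij}\in P[X,X']$ of degree $\rho-1$ with
\[
g_i(X)-g_i(X')=\sum_jg_{ij}(X,X')(X_j-X'_j),
\]
and let $\Delta=\det(g_{ij})$, a form of degree $\sigma$. Since $g_{ij}(X,X)=\partial g_i/\partial X_j$, we have $\Delta(x,x)=J$. If $\iota(x)\ne x$, then the matrix $(g_{ij}(\iota(x),x))$ annihilates the nonzero vector $\iota(x)-x$, so $\Delta(\iota(x),x)=0$. Write $\Delta=\sum_\nu U_\nu(X)V_\nu(X')$, where $U_\nu\in P[X]$ and $V_\nu\in P[X']$ are forms whose degrees add up to $\sigma$. With $u_\nu=U_\nu(x)$ and $v_\nu=V_\nu(x)$, we obtain
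\[
\sum_\nu\Tr(hu_\nu)v_\nu=\sum_\iota\iota(h)\Delta(\iota(x),x)=hJ.\qedhere
\]
\end{proof}

For a coherent sheaf $\cF$ on a projective space, define
\[
\mu(\cF)=\max\{0,\reg\cF\}+\sum_{t\ge0}h^1(\cF(t)).
\]
This number is unchanged by extension of the base field.

\begin{lemma}[Mumford's step]\label{lem:mumford}
Let $\cF$ be a torsion-free coherent sheaf on $\mathbb P^k$, where $k\ge2$, and suppose that $H^1(\cF(-1))=0$. Let $\cG$ be its restriction to a hyperplane, and put $b=\mu(\cG)$. Then
\[
\reg\cF\le b,\qquad\mu(\cF)\le\binom{b+1}2.
\]
\end{lemma}

\begin{proof}
Put $c=\max\{0,\reg\cG\}\le b$, and consider the exact sequences
\[
0\longrightarrow\cF(t-1)\longrightarrow\cF(t)\longrightarrow\cG(t)\longrightarrow0.
\]
For $i\ge2$ and $t\ge c-i$, the map $H^i(\cF(t))\to H^i(\cF(t+1))$ is injective. By Serre vanishing, $H^i(\cF(t))=0$ in this range. Summing the inequalities $h^1(\cF(t))-h^1(\cF(t-1))\le h^1(\cG(t))$ from $t=0$ gives
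\[
h^1(\cF(t))\le b-c\qquad(t\ge-1).
\]

For $t\ge c$, the map $H^1(\cF(t-1))\to H^1(\cF(t))$ is surjective. Suppose that it is bijective. Then $H^0(\cF(t))\to H^0(\cG(t))$ is surjective. As $\cG$ is $c$-regular, its sections of degree $t$ generate those of all higher degrees, so restriction of sections is surjective in all higher degrees too. All the later maps on $H^1$ are then bijective, and Serre vanishing gives $H^1(\cF(t-1))=0$. Thus, from $t=c-1$ on, $h^1(\cF(t))$ decreases strictly until it reaches zero. It follows that
\[
h^1(\cF(t))\le\max\{0,b-1-t\}\qquad(t\ge-1).
\]
Hence $\cF$ is $b$-regular and $\mu(\cF)\le b+\binom b2=\binom{b+1}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalization}]
Let $\Lambda_n=\Proj P$. For $k=n,\ldots,2$, adjoin $k+1$ new indeterminates to the base field of $\Lambda_k\cong\mathbb P^k$, and let $\Lambda_{k-1}$ be the hyperplane having them as coefficients. Let $Z_k$ and $V_k$ be the base changes of $\Proj C$ and $\Proj(C/\fa)$ along $\Lambda_k\to\Lambda_n$. Let $\cC_k$ and $\cF_k$ be the pullbacks to $\Lambda_k$ of the sheaves $\widetilde C$ and $\widetilde\fa(-\sigma)$.

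Apply Lemma~\ref{lem:generic} over the standard affine charts at each stage. It shows that $\Lambda_k\to\Lambda_n$ is flat and that $Z_k$ is a normal projective variety, finite and surjective over $\Lambda_k$. It also shows that $V_k$ is a projective variety of dimension $k-1$, unless $\fa=C$, in which case $V_k$ is empty. The sheaf $\cC_k$ is the direct image of $\cO_{Z_k}$, and it is torsion-free of rank $e$. By flatness, multiplication by $J$ is injective on $\cC_k$, and $\cF_k(\sigma)\subseteq\cC_k$ is the ideal of $V_k$.

\smallskip\noindent\textbf{Vanishing in negative degrees.}
Let $k\ge2$ and $t<0$. By \eqref{eq:trace}, multiplication by $J$ factors as
\[
\cC_k(t-\sigma)\longrightarrow\bigoplus_\nu\cO_{\Lambda_k}(t-\deg v_\nu)\longrightarrow\cC_k(t).
\]
The middle term has no $H^1$, so the composite induces zero on $H^1$. By Lemma~\ref{lem:divisor}, it also induces an injection. Thus $H^1(\cC_k(t-\sigma))=0$. Since $H^0(\cO_{V_k}(t-\sigma))=0$, we conclude that
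\begin{equation}\label{eq:vanishing}
H^1(\cF_k(t))=0\qquad(k\ge2,\ t<0).
\end{equation}

\smallskip\noindent\textbf{The generic line.}
On $\Lambda_1\cong\mathbb P^1$, write $\cC_1=\bigoplus_{j=1}^e\cO(-a_j)$. All $a_j$ are nonnegative, because $H^0(\cO_{Z_1}(-1))=0$. Consider the map
\[
\cC_1^\vee(-\sigma)\longrightarrow\cC_1,\qquad\lambda\longmapsto\sum_\nu\lambda(u_\nu)v_\nu.
\]
By \eqref{eq:trace}, its image contains $J\cC_1(-\sigma)$, so its determinant is nonzero. Its $(i,j)$-entry is a binary form of degree $\sigma-a_i-a_j$. A nonzero term of the determinant gives a permutation $\pi$ with $a_j+a_{\pi(j)}\le\sigma$ for all $j$. Hence
\begin{equation}\label{eq:splitting}
0\le a_j\le\sigma,\qquad\sum_ja_j\le\frac{e\sigma}2.
\end{equation}
Multiplication by a nonzero element of $\fa_1$ embeds $\cC_1(-\sigma-1)$ in $\cF_1$ with a cokernel of finite length. Therefore
\[
h^1(\cF_1(t))\le\sum_j\max\{0,a_j+\sigma-t\}.
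\]
By \eqref{eq:splitting}, this gives $\reg\cF_1\le2\sigma+1$ and
\[
\begin{aligned}
\sum_{t\ge0}h^1(\cF_1(t))
&\le\sum_j\binom{a_j+\sigma+1}2
=e\binom{\sigma+1}2+\sum_j\frac{a_j(a_j+2\sigma+1)}2\\
&\le e\binom{\sigma+1}2+\frac{e\sigma(3\sigma+1)}4
=\frac{e\sigma(5\sigma+3)}4.
\end{aligned}
\]
Now $e\le\rho^m$. Also $2\sigma+2\le\rho^m\sigma(\sigma+3)/4$, because $\rho^m\ge\sigma+1$ and $\sigma\ge2$. Adding these estimates yields
\[
\mu(\cF_1)+1\le\frac{\rho^m\sigma(6\sigma+6)}4=2\gamma.
\]

\smallskip\noindent\textbf{The induction.}
By \eqref{eq:vanishing}, Lemma~\ref{lem:mumford} applies to $\cF_k$ for $k\ge2$, after extending the base field, with $\cG=\cF_{k-1}$. If $\mu(\cF_{k-1})\le\beta-1$ and $\beta\ge2$, it gives
\[
\mu(\cF_k)\le\frac{\beta(\beta-1)}2\le\frac{\beta^2}2-1.
\]
Thus $\mu(\cF_k)\le2\gamma^{2^{k-1}}-1$ for all $k$, and
\[
\reg\widetilde\fa+\sigma=\reg\cF_n\le\mu(\cF_{n-1})\le2\gamma^{2^{n-2}}-1.
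\]
Finally, $C$ has depth at least two by normality, and $C/\fa$ is zero or a domain of positive dimension. Hence $\fa$ has depth at least two, and $\reg\fa=\reg\widetilde\fa$.
\end{proof}

\subsection{Normalized extended Rees algebras}

Let $n\ge2$, and let $I\ne0$ be generated by forms $f_1,\ldots,f_q$ of degree $\rho\ge2$. Put $r=\rho-1$, let $w$ be a new variable of degree one, and define
\[
A(I)=K[x_1,\ldots,x_n,w,y_1,\ldots,y_q]\subseteq R[w,w^{-1}],\qquad y_j=f_j/w^r.
\]
Then $A=A(I)$ is a standard graded domain of dimension $n+1$, and $A_w=R[w,w^{-1}]$. Its normalization $C=C(I)$ is a subring of $R[w,w^{-1}]$, bigraded by the degrees in $x$ and in $w$. Regularity of $A$-modules refers to the total degree. It is defined by local cohomology with support in $A_+$, and so it may be computed over any linear Noether normalization.

The ring $A$ is obtained from the extended Rees algebra $R[Iw^{-r},w^r]$ by adjoining the integral element $w$. Adjoining such a root is a familiar device; see \cite{Itoh}. Here it makes the grading standard. The description of the normalized extended Rees algebra in \cite[Section~5.2]{HS} gives
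\begin{equation}\label{eq:strands}
C\cap Rw^{-rs}=\overline{I^s}\,w^{-rs}\qquad(s\in\mathbb Z),
\end{equation}
where $\overline{I^s}=R$ for $s\le0$.

\begin{lemma}\label{lem:rees}
Suppose that $K$ is infinite. If $\fa$ is $C$ or a homogeneous height-one prime of $C$ with $\fa_1\ne0$, then $\reg\fa\le N_n(\rho)-1$.
\end{lemma}

\begin{proof}
Since $\dim A/wA=n$, the element $w$ and $n$ general linear combinations of the $x_i$ and $y_j$ generate a Noether normalization $P$ of $A$. For a general choice, the $n\times n$ matrix of coefficients of the $x_i$ is invertible. Hence we can write
\[
P=K[w,z_1,\ldots,z_n],\qquad z_i=x_i+h_i/w^r,\qquad h_i\in I_\rho.
\]
The tuple $x=(x_1,\ldots,x_n)$ generates $\Frac C$ over $\Frac P$. It is a common zero of the forms
\[
g_i=w^r(X_i-z_i)+h_i(X)\in P[X]\qquad(1\le i\le n),
\]
which have degree $\rho$. Their Jacobian at $x$ is $\det(w^r\delta_{ij}+\partial h_i/\partial x_j)\in R[w]$. It is monic in $w$, and therefore nonzero. Theorem~\ref{thm:normalization} applies with $m=n$ and $\sigma=nr\ge2$. The assertion follows from $\sigma(\sigma+1)\le n(n+1)r^2$.
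\end{proof}

\subsection{Restriction to a generic hyperplane}

Keep the preceding notation, and assume that $n\ge3$. Extend the base field to $K(\alpha_1,\ldots,\alpha_n)$, where the $\alpha_i$ are indeterminates, and retain the names $K,R,I,A,C$ for the extended objects. Put
\[
\ell=\sum_i\alpha_ix_i,\qquad S=R/(\ell),\qquad\tau=N_n(\rho)-1.
\]
The form $\ell$ divides no nonzero form defined over the original field, so $IS\ne0$. The map $R[w,w^{-1}]\to S[w,w^{-1}]$ sends $A$ onto $A(IS)$. It therefore induces a finite bigraded homomorphism from $C$ to $C'=C(IS)$. Let $\fa$ be its kernel, let $W$ be its cokernel, and put $T=\fa/\ell C$. We have an exact sequence of finitely generated bigraded $A$-modules
\begin{equation}\label{eq:restriction}
0\longrightarrow T\longrightarrow C/\ell C\longrightarrow C'\longrightarrow W\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:restriction}
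The modules $T$ and $W$ are annihilated by a power of the ideal $(x_1,\ldots,x_n,w)$, and both have regularity at most $\tau$.
\end{lemma}

\begin{proof}
Since $C_w=R[w,w^{-1}]$ and $C'_w=S[w,w^{-1}]$, we have $T_w=W_w=0$, and $\fa$ is a prime of height one. Apply Lemma~\ref{lem:generic} to the ring $C_{x_i}$ over the original field. It shows that $(C/\ell C)_{x_i}$ is a normal domain. The element $w$ is nonzero in this domain, since it is nonzero in $C'_{x_i}$. As the ideal $T_{x_i}$ is annihilated by a power of $w$, it is zero. Thus $(C/\ell C)_{x_i}\subseteq C'_{x_i}$ is a finite birational extension of a normal domain, and $W_{x_i}=0$. This proves the first assertion.

Since $\ell\in\fa_1$, Lemma~\ref{lem:rees} bounds the regularities of $\fa$, $C$ and $C'$ by $\tau$. The second assertion now follows from the exact sequences
\[
0\to C(-1)\xrightarrow{\ \ell\ }\fa\to T\to0,\qquad
0\to\fa\to C\to C'\to W\to0.\qedhere
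\]
\end{proof}

\subsection{Passage to the powers}

The single bound in Lemma~\ref{lem:restriction} controls both the size of the defect and the point at which it stabilizes.

\begin{proposition}\label{prop:transfer}
There are numbers $\varepsilon(s)\in\mathbb Z\cup\{-\infty\}$ such that
\[
\reg\overline{I^s}-\rho s=\max\bigl\{\reg\overline{(IS)^s}-\rho s,\ \varepsilon(s)\bigr\}\qquad(s\ge1).
\]
They satisfy $\varepsilon(s)\le\tau$ for all $s\ge1$, and $\varepsilon(s)$ is constant for $s>\tau$.
\end{proposition}

\begin{proof}
Let $M$ be $T$ or $W$. For $u,s\in\mathbb Z$, write $M_{(u,s)}$ for the component of $M$ of degree $\rho s+u$ in $x$ and degree $-rs$ in $w$. Its total degree is $u+s$. Define
\[
\varepsilon_M(s)=\sup\{u:M_{(u,s)}\ne0\},\qquad
\varepsilon(s)=\max\{\varepsilon_T(s),\varepsilon_W(s)+1\}.
\]
By \eqref{eq:strands}, the part of \eqref{eq:restriction} of degree $-rs$ in $w$ is the sequence of graded $R$-modules
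\[
0\longrightarrow T_{(*,s)}\longrightarrow G\longrightarrow G'\longrightarrow W_{(*,s)}\longrightarrow0,
\]
where $G=\overline{I^s}/\ell\,\overline{I^s}$ and $G'=\overline{(IS)^s}$. For $s\le0$, the middle map is an isomorphism. For $s\ge1$, both $G$ and $G'$ vanish in degrees less than $\rho s$. Hence $M_{(u,s)}=0$ unless $s\ge1$ and $u\ge0$.

The outer terms of the sequence have finite length by Lemma~\ref{lem:restriction}, and $H^0_\m(G')=0$. It follows that $H^0_\m(G)=T_{(*,s)}$, that $H^i_\m(G)\cong H^i_\m(G')$ for $i\ge2$, and that
\[
0\longrightarrow W_{(*,s)}\longrightarrow H^1_\m(G)\longrightarrow H^1_\m(G')\longrightarrow0
\]
is exact. Thus $\reg G=\max\{\reg G',\rho s+\varepsilon(s)\}$. Since $\ell$ is a nonzerodivisor on $\overline{I^s}$, we have $\reg G=\reg\overline{I^s}$. This proves the formula.

Now let the polynomial ring $K[Y]=K[Y_1,\ldots,Y_q]$ act on $M$ through $Y_j\mapsto y_j$. Because a power of $(x_1,\ldots,x_n,w)$ annihilates $M$, the module $M$ is finite over $K[Y]$, and it has the same regularity over $K[Y]$ as over $A$. All the $y_j$ have the same bidegree, and they map $M_{(u,s)}$ to $M_{(u,s+1)}$. Hence $M_{(u,*)}=\bigoplus_sM_{(u,s)}$ is a direct summand of $M$ over $K[Y]$. If we grade this summand by $s$, Lemma~\ref{lem:restriction} gives
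\[
\reg_{K[Y]}M_{(u,*)}\le\tau-u.
\]
In particular, $M_{(u,*)}$ is generated in degrees $s$ with $1\le s\le\tau-u$. It is therefore zero for $u\ge\tau$, which gives $\varepsilon(s)\le\tau$.

Finally, suppose that $u\ge0$ and that $M_{(u,s)}=0$ for one value $s>\tau$. By the bound on generators, all later components vanish, so $M_{(u,*)}$ has finite length. A module of finite length vanishes above its regularity, and hence $M_{(u,s)}=0$ for every $s>\tau$. Thus the set $\{u:M_{(u,s)}\ne0\}$ is the same for all $s>\tau$, and so is $\varepsilon(s)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=\rho(I)\le d$. If $\rho=1$, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:initial} give $\Bn(I)=0$ and $\rstabn(I)=1$. Suppose that $\rho\ge2$. Since $N_n(\rho)\le N_n(d)$, Proposition~\ref{prop:reduction} reduces the theorem to the following claim: over any field, if $L$ is a nonzero ideal in $n\ge2$ variables generated by forms of degree $\rho$, then $\reg\overline{L^s}-\rho s$ is at most $N_n(\rho)-1$ for $s\ge1$ and is constant for $s\ge N_n(\rho)$.

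We prove the claim by induction on $n$. Lemma~\ref{lem:initial} gives the case $n=2$. For $n\ge3$, Proposition~\ref{prop:transfer} expresses $\reg\overline{L^s}-\rho s$ as the maximum of two functions of $s$. The first has both required properties by induction, because $N_{n-1}(\rho)\le N_n(\rho)$. The second has them by the same proposition. Hence so does their maximum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TZ}]
We use the inequality $d-1\le d^2/4$. For $n=3$, it gives
\[
N_3(d)=162(d-1)^4d^6\le\frac{162}{256}\,d^{14}\le d^{16}.
\]
For $n\ge4$, we have $2\le(6/5)^4\le(6/5)^{2^{n-2}}$ and $9n(n+1)\le20(n-1)^2$. Therefore
\[
N_n(d)\le\bigl(2(n-1)^2(d-1)^2d^n\bigr)^{2^{n-2}}.
\]
The two bounds now follow from Theorem~\ref{thm:main} and the inequalities
\[
2(d-1)^2\le\frac{d^4}8\le\frac{d^n}8,\qquad
2(d-1)^2\le d^3\le\frac{nd^{n-1}}4.\qedhere
\]
\end{proof}

\end{document}
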